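# A direct summand of a λ-separable abelian group is λ-separable, unless λ = ℵ₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle Problem A.2 in the list of Eklof and Mekler [EM]. Call a module $\lambda$-separable if each subset of cardinality $<\lambda$ lies in a direct summand which is a direct sum of countably generated modules. We prove in ZFC that for abelian groups this property passes to direct summands for every $\lambda\ge\aleph_2$. The same holds over any ring $R$ when $\lambda>(|R|+\aleph_0)^+$. At $\aleph_1$ it fails: an indecomposable group of cardinality $\aleph_1$ can be a summand of an $\aleph_1$-separable group. If the summands in the definition are required to be completely decomposable torsion-free groups, there is no exceptional cardinal.

## §0 Introduction

**Convention.** Modules are over a ring $R$, $\kappa=|R|+\aleph_0$, and groups are abelian. A module is *d.s.c.* if it is a direct sum of countably generated modules. To *fix* a set means to fix it pointwise. If $W=\bigoplus_{i\in I}W_i$ and $S\subseteq I$, then $W_S=\bigoplus_{i\in S}W_i$, and $\pi_S$ is the projection onto $W_S$.

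Shelah [Sh] solved Problem A.3 of [EM]: whenever some $\lambda$-free group of cardinality $\lambda$ is not free, there is a non-free one in which every set of cardinality $<\lambda$ lies in a free direct summand. The preceding problem, A.2, asks whether $\lambda$-separability passes to direct summands when the general definition is used, in which the small summands need not be free. The list notes that a counterexample of cardinality $\lambda$ must have $\Gamma$-invariant $1$. Its updated version records no solution.

The statement of the problem does not repeat the definition, and there are two natural choices. One allows direct sums of countable groups as the small summands, as in Mekler [M] for $\lambda=\aleph_1$. The other allows direct sums of torsion-free groups of rank one, as in Baer [Ba] for $\lambda=\aleph_0$. We answer the question for both, at every uncountable $\lambda$ and for groups of any cardinality.

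1. For the first definition the answer is positive if $\lambda\ge\aleph_2$ (Theorem 1.1, proved for modules).
2. For the first definition it is negative if $\lambda=\aleph_1$ (Theorem 2.1).
3. For the second definition it is always positive (Theorem 2.3).

The closest earlier results are Kaplansky's theorem [K] that summands of d.s.c. modules are d.s.c., and Fuchs's theorem [F1], which is (3) for $\lambda=\aleph_0$. Kaplansky's closure argument does not give (1), since the union of an $\omega$-chain of summands need not be a summand.

Several ingredients are borrowed. Observation 0.2(3) is the telescoping familiar from countably generated pure ideals (see [L]). The idea that a large supply of summands lets one compute modulo an ideal goes back to Bass [Bs] and Příhoda [P]. The example in §2 combines ladder relations like those of [Sh] with the classical gluing of groups of incomparable types [F2, §88]. The appendix, §3, contains the quoted theorems and three lemmas on homomorphisms.

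**Explanation of the proof of the main theorem.** Let $B$ be a summand of a $\lambda$-separable module and let $X\subseteq B$ be small. There are maps $B\to C\to B$, with $C$ small and d.s.c., whose composite fixes $X$. It suffices to make the first map a split epimorphism. For free groups one simply replaces $C$ by the image.

In general, call a map *remote* if its finite parts factor through $B/Z$ for arbitrarily large small submodules $Z$. A remote error can be corrected (Fact C), so it is enough to split $B\to C$ modulo remote maps. We take a chain of $\kappa^+$ approximate projections. On any countably generated piece their finite parts recur, and this yields a splitting modulo remote maps on that piece. The pieces then have to be made disjoint, which is done in Main Fact H.

**0.1 Definition.** 1) Let $\mathcal C$ be a class of countably generated modules. A module is *$(\lambda,\mathcal C)$-separable* if each subset of cardinality $<\lambda$ lies in a direct summand which is a direct sum of members of $\mathcal C$. If $\mathcal C$ consists of all countably generated modules, we say *$\lambda$-separable*.

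2) A *unit* for $X\subseteq B$ is an endomorphism $f=ba$ of $B$ which fixes $X$, where $a:B\to G$, $b:G\to B$ and $G$ is d.s.c. We say that $f$ *passes through* $G$. Keeping only the summands in the support of $aX$, we always assume $|G|\le|X|+\kappa$.

**0.2 Observation.** 1) In a summand $B$ of a $(\lambda,\mathcal C)$-separable module, each set of cardinality $<\lambda$ has a unit passing through a direct sum of members of $\mathcal C$.

2) If $q:B\to C$ is a split epimorphism, $j:C\to B$, and $jq$ fixes $X$, then $X$ lies in a summand of $B$ isomorphic to $C$.

3) Let $f_n=b_na_n$ be units passing through $G_n$, with $f_{n+1}$ fixing $b_nG_n$. Then $K=\bigcup_n b_nG_n$ is isomorphic to a summand of $\bigoplus_nG_n$. In particular it is d.s.c.

*Proof.* 1) Compose the two projections.

2) Let $qs=1$ and put $s'=j+s(1-qj)$. Then $qs'=1$ and $s'q$ fixes $X$.

3) Put $d_0=1$ and $d_{n+1}=(1-f_n)d_n$. If $x\in b_mG_m$ then $d_{m+1}x\in b_mG_m$, so $d_nx=0$ for $n\ge m+2$. Thus $\sum_nf_nd_n=1$ on $K$. The map $x\mapsto(a_nd_nx)_n$ therefore has the left inverse $\sum_n b_n$. Now use 3.1(1). $\square$

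**0.3 Definition.** A *closed ideal* on a class of modules is a family of subgroups of the groups $\operatorname{Hom}(P,P')$ which is closed under composition on both sides, and which contains every homomorphism that agrees on each finite set with some member of the family.

## §1 Proving λ-separability of summands

The proof uses Claims 3.2–3.4, which are independent of this section.

**1.1 Main Theorem.** *Let $\lambda>\kappa^+$. The following are equivalent for a module $B$:*

*(a) $B$ is $\lambda$-separable;*

*(b) $B$ is a direct summand of a $\lambda$-separable module;*

*(c) every subset of $B$ of cardinality $<\lambda$ has a unit.*

*Proof.* By 0.2(1) only (c)$\Rightarrow$(a) needs proof. Fix $X\subseteq B$ with $|X|<\lambda$. Put $\theta=\kappa^+$ and $\mu=|X|+\theta<\lambda$. *Small* means of cardinality $\le\mu$.

**A Definition.** Let $u:P\to P'$ be a homomorphism of small modules, and let $F\subseteq P$ be finite.

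1) A pair of homomorphisms $s:P\to B$, $t:B\to P'$ *represents $u$ on $F$* if $ts$ and $u$ agree on $F$.

2) $u$ is *remote* if, for every finite $F$ and every small $Z\subseteq B$, it is represented on $F$ by a pair with $tZ=0$.

3) Let $\varphi$ be a homomorphism on $B$ with small image. A *reserve* for $(u,F,\varphi)$ is a sequence $\langle(s_\xi,t_\xi):\xi<\mu\rangle$ of pairs representing $u$ on $F$ such that
$$\varphi s_\xi F=0,\qquad t_\xi s_\eta F=0\quad\text{for }\eta<\xi .$$
Its *span* is the small submodule generated by the sets $s_\xi F$.

**B Fact.** 1) If $u$ is remote and $F,Z,\varphi$ are as above, then $u$ is represented on $F$ by a pair with $tZ=0$ and $\varphi sF=0$. Hence $(u,F,\varphi)$ has a reserve.

2) The remote maps form a closed ideal on the small modules.

3) For each small module $L$ there is a small $Z(L)\subseteq B$ such that $ts$ is remote whenever $s:L\to B$, $t:B\to L$ and $tZ(L)=0$.

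4) Let $Y$ be the span of a reserve for $(u,F,\varphi)$, and let $\psi$ be a homomorphism from $Y$ to a module of cardinality $<\mu$. Then $u$ is represented on $F$ by a pair with $sF\subseteq Y\cap\ker\varphi\cap\ker\psi$.

*Proof.* 1) For $\xi<\mu^+$ choose representing pairs such that $t_\xi$ kills $Z$ and all $s_\eta F$ with $\eta<\xi$. For some $\eta<\xi$ the maps $\varphi s_\eta$ and $\varphi s_\xi$ agree on $F$. Take $(s_\xi-s_\eta,t_\xi)$. A reserve is now obtained by recursion.

2) Only addition needs an argument. Given $F$ and $Z$, represent $u_1$ by $(s_1,t_1)$ with $t_1Z=0$. By (1), represent $u_2$ by $(s_2,t_2)$ with $t_2(Z\cup s_1F)=0$ and $t_1s_2F=0$. Then $(s_1+s_2,t_1+t_2)$ represents $u_1+u_2$.

3) There are at most $\mu$ finite partial maps $c$ from $L$ to $L$. Whenever possible, choose a small $Z_c$ such that no composite $ts$ with $tZ_c=0$ extends $c$. Let $Z(L)$ be the union of the chosen sets.

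4) Choose $\eta<\xi$ such that $\psi s_\eta$ and $\psi s_\xi$ agree on $F$, and take $(s_\xi-s_\eta,t_\xi)$. $\square$

**C Fact.** Suppose $C$ is small and d.s.c., $q_0:B\to C$, and $j,w:C\to B$. If $jq_0$ fixes $X$ and $1-q_0w$ is remote, then $X$ lies in a summand of $B$ isomorphic to $C$.

*Proof.* Let $f$ be a unit for $X\cup wC$. For each finite $F\subseteq C$ choose a reserve for $(1-q_0w,F,(q_0,f))$. Let $ba$ be a unit for the union of their spans, passing through $W=\bigoplus_i W_i$ with each $W_i$ countably generated. Put $g=a(1-f)$. Then $gX=0$ and $gw=0$.

Given $F$ and a set $T$ of fewer than $\mu$ indices, apply B(4) with $\psi=\pi_Ta$. The resulting pair $(s,t)$ satisfies, on $F$,
$$q_0s=0,\qquad \pi_Tgs=0,\qquad (tb)gs=1-q_0w .$$
By 3.3 some map $q=q_0+\tau g$ is a split epimorphism. It agrees with $q_0$ on $X$, so 0.2(2) applies. $\square$

**D Notation.** For $\alpha<\theta+\omega$ choose recursively units $f_\alpha=b_\alpha a_\alpha$, passing through small modules $G_\alpha$. Writing $L_\alpha=\bigoplus_{\beta<\alpha}G_\beta^{(\omega)}$, we require:

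(a) $f_\alpha$ fixes $X$ and all $b_\beta G_\beta$ with $\beta<\alpha$;

(b) $f_\alpha$ fixes $Z(L_\alpha)$;

(c) if $\alpha>3$, $u\in\operatorname{End}(L_\alpha)$ is remote and $F\subseteq L_\alpha$ is finite, then $f_\alpha$ fixes the span of some reserve for $(u,F,f_3)$.

In (c) only $u{\restriction}F$ matters, so $\mu$ reserves suffice and the recursion is possible. For $\alpha<\beta$ we have $f_\beta f_\alpha=f_\alpha$, so $f_\beta$ fixes whatever $f_\alpha$ fixes.

Let $K=\bigcup_{\alpha<\theta+\omega}b_\alpha G_\alpha$. It contains $X$ and the images of all the $f_\alpha$. By 0.2(3), $K=\bigoplus_{i\in I}K_i$ with each $K_i$ countably generated and $|I|\le\mu$.

**E Definition.** 1) A small module $C$ is *low* if each finite subset is fixed by an endomorphism of $C$ which factors through some $L_\alpha$, $\alpha<\theta$.

2) A homomorphism $u:P\to P'$ of small modules is *null* if $ruv$ is remote for all $\alpha<\theta$, $v:L_\alpha\to P$ and $r:P'\to L_\alpha$.

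3) We write $u\equiv u'$ if $u-u'$ is null. An *equivalence* is a map with a two-sided inverse modulo null maps.

**F Fact.** 1) The null maps form a closed ideal. A null endomorphism of a low module is remote. Direct sums of at most $\mu$ low modules are low, and direct sums of at most $\mu$ equivalences are equivalences.

2) If $\alpha<\theta$, $\alpha\le\beta\le\theta$, $v:L_\alpha\to K$ and $r:K\to L_\alpha$, then $r(1-f_\beta)v$ is remote. In particular $1-f_\theta$ is a null endomorphism of $K$.

3) If $|P|\le\kappa$, $v:P\to K$ and $r:K\to P$, then $r(1-f_\beta)v$ is null for all sufficiently large $\beta<\theta$.

*Proof.* 1) The first assertion follows from B(2). Let $u$ be a null endomorphism of a low module $C$, and let $F\subseteq C$ be finite. Choose $v:C\to L_\alpha$ and $r:L_\alpha\to C$ with $rv$ fixing $F\cup uF$. Then $u$ agrees on $F$ with the remote map $r(vur)v$. The assertions on sums follow from closedness and from $L_\alpha\oplus L_\beta\cong L_{\max(\alpha,\beta)}$.

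2) On a finite set the map agrees with $rf_{\theta+n}(1-f_\beta)v$ for large $n$. The map $rf_{\theta+n}(1-f_\beta)$ is defined on all of $B$ and kills $Z(L_\alpha)$. Apply B(3) and closedness.

3) Put $u_\beta=r(1-f_\beta)v$. There are at most $\kappa$ finite partial maps from $P$ to $P$, and $\theta=\kappa^+$ is regular. So for all large $\beta$, each finite restriction of $u_\beta$ is a restriction of $u_\gamma$ for arbitrarily large $\gamma<\theta$.

Fix such a $\beta$, and let $v':L_\alpha\to P$ and $r':P\to L_\alpha$. On any finite set $r'u_\beta v'$ agrees with some $r'u_\gamma v'$ with $\gamma\ge\alpha$. The latter is remote by (2). $\square$

**G Definition.** A countable set $S\subseteq I$ is a *block* if there are a countably generated low module $C$, an equivalence $\rho:K_S\to C$, and a map $j:C\to K_S$ such that $j\rho$ fixes $\pi_Sf_0K_S$.

**Main Fact H.** Let $U,S\subseteq I$ be disjoint, and assume:

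(a) $|U|<\mu$, and $K_U$ is invariant under all $f_\alpha$ with $\alpha<\theta$;

(b) $|S|\le\kappa$, and $K_{U\cup S}$ is invariant under $f_0,f_1,f_2$;

(c) $S$ is a disjoint union of blocks.

Then for every countable $E\subseteq I\setminus U$ there is a block $S'$, disjoint from $U\cup S$, such that $E\subseteq S\cup S'$ and $K_{U\cup S\cup S'}$ is invariant under $f_0,f_1,f_2$.

*Proof.* Put
$$W=K_{I\setminus U},\qquad \bar f_\alpha=\pi_{I\setminus U}f_\alpha{\restriction}W,\qquad H=\bigcup_{\alpha<\theta}\bar f_\alpha W,\qquad \pi=\pi_S .$$
By (a), for $\alpha<\beta<\theta$ the map $\bar f_\beta$ fixes $\pi_{I\setminus U}f_\alpha B$. Thus this set lies in $H$, and $\bar f_\beta\bar f_\alpha=\bar f_\alpha$.

By (c) and F(1) there are a low d.s.c. module $C$ of cardinality $\le\kappa$ and mutually inverse equivalences $\rho:K_S\to C$ and $w:C\to K_S$.

*Stage 1: a copy of $C$ inside $H$ is a summand of $W$.* Define
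$$q_0=\rho\pi\bigl(1-\bar f_2(1-\pi)\bigr):W\to C .$$
It extends $\rho$. By F(3), for large $\beta$ the map $w_1=\bar f_\beta w:C\to H$ satisfies $q_0w_1\equiv q_0w\equiv1$. So $u=1-q_0w_1$ is remote by F(1).

Choose $T_0\subseteq I\setminus U$ of cardinality $\le\kappa$ supporting $(1-\bar f_3)(K_S+w_1C)$. Put
$$g=(1-\pi_{T_0})(1-\bar f_3).$$
Then $g$ kills $K_S$, $w_1C$ and $\bar f_2W$.

We check the hypothesis of 3.3 for $q_0{\restriction}H$, $g{\restriction}H$ and $w_1$, with $\nu=\kappa$. Let $F\subseteq C$ be finite and $T\subseteq I\setminus U$ with $|T|<\kappa$. Choose $\alpha$ with $3<\alpha<\theta$, and maps $v:C\to L_\alpha$, $r:L_\alpha\to C$ with $rv$ fixing $F\cup uF$. Apply B(4) to the reserve for $(vur,vF,f_3)$ given by D(c), taking
$$\psi=(\pi_{U\cup T_0\cup T},\ q_0\pi_{I\setminus U}).$$
This is allowed because the span lies in $K$ and the image of $\psi$ has cardinality $\le|U|+\kappa<\mu$.

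Let $(s,t)$ be the resulting pair, and set
$$s'=\pi_{I\setminus U}f_\alpha sv:C\to H,\qquad t'=rt{\restriction}W .$$
On $F$ we have $s'=sv$, and therefore also
$$q_0s'=0,\qquad gs'=s',\qquad \pi_Tgs'=0,\qquad t'gs'=r(vur)v=u .$$
So 3.3 gives a map $q=q_0+\tau g:W\to C$ with a right inverse $z:C\to H$. Note that $q$ still extends $\rho$.

*Stage 2: its complement is equivalent to the rest of $W$.* Put
$$e=1-zq,\qquad W'=eW=\ker q,\qquad W^\circ=(1-\pi)W .$$
Define $j=(1-\pi){\restriction}W':W'\to W^\circ$ and $\chi_0=e(1-wq){\restriction}W^\circ:W^\circ\to W'$.

Since $qw\equiv1$, we have $e(1-wq)\equiv1-wq$, and so $j\chi_0\equiv1$. Since $(1-wq)\pi=(1-w\rho)\pi$ is null, we have $\chi_0j\equiv e(1-wq){\restriction}W'=1$.

We adjust $\chi_0$ to take care of $f_0$. For $k\le2$ put $f_k^\circ=(1-\pi)\bar f_k{\restriction}W^\circ$. By (b), $f^\circ_lf^\circ_k=f^\circ_k$ when $k<l\le2$. Let $\sigma=\bar f_2f_1^\circ$. Then $(1-\pi)\sigma=f_1^\circ$, so
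$$q_0\sigma=\rho\pi(\sigma-\bar f_2f_1^\circ)=0 .$$
Also $g\sigma=0$. Hence $\sigma$ maps $W^\circ$ into $W'\cap\bar f_2W$, and $j\sigma=f_1^\circ$. Put
$$\chi=\sigma+\chi_0(1-f_1^\circ),\qquad h=\sigma j\in\operatorname{End}(W').$$
The map $\chi-\chi_0=(1-\chi_0j)\sigma$ is null, so $\chi$ and $j$ are mutually inverse equivalences. For $x\in f_0^\circ W^\circ$ we have $f_1^\circ x=x$ and $\chi x=\sigma x$. Consequently
$$j\chi x=x\quad\text{and}\quad h\chi x=\chi x\qquad\text{for }x\in f_0^\circ W^\circ. \tag{$*$}$$

*Stage 3: the new block.* For $3\le\beta<\theta$ let $g_\beta=e\bar f_\beta{\restriction}W'$. Since $zC\subseteq H$, it maps $W'$ into $W'\cap H$. Moreover $g_\beta h=h$, and every subset of $W'\cap H$ of cardinality $\le\kappa$ is fixed by $g_\beta$ for all large $\beta$.

Call a countable set $D\subseteq I\setminus U$ *closed* if $K_D$ is invariant under $\bar f_0,\bar f_1,\bar f_2,zq$ and $wq$. Every countable subset of $I\setminus U$ lies in a closed one. For closed $D$, the module $eK_D=K_D\cap W'$ is a countably generated, $h$-invariant summand of $W'$, with projection $e\pi_D$.

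Choose closed sets $E\subseteq D_0\subseteq D_1\subseteq\cdots$ and ordinals $\beta_n$ as follows. Writing $V_n=eK_{D_n}$ and $p_n=e\pi_{D_n}$, we require:

- $g_{\beta_n}$ fixes $V_n\cap H$;
- $p_n(1-h)(1-g_{\beta_n}){\restriction}V_n$ is null;
- $g_{\beta_m}V_n\subseteq V_{n+1}$ for all $m\le n$.

The second requirement can be met by F(3), because $1-g_\beta=e\pi_{I\setminus U}(1-f_\beta)$ on $W'$.

Put $D=\bigcup_nD_n$, $V=eK_D$ and $C'=V\cap H$. Then $C'=\sum_ng_{\beta_n}V$, so $C'$ is countably generated. It is low: each finite subset is fixed by some $g_{\beta_n}e\pi_Dg_{\beta_n}{\restriction}C'$, and this endomorphism of $C'$ factors through $G_{\beta_n}$.

By 3.4 there is an equivalence $\rho^*:V\to C'$ which fixes every fixed point of $h$ in $V$.

Let $S'=D\setminus S$. As $D$ is closed, $\chi$ and $j$ restrict to maps between the summands $K_{S'}$ and $V$. These restrictions are again mutually inverse equivalences. So $\rho^*\chi:K_{S'}\to C'$ is an equivalence. By $(*)$, the map $j\rho^*\chi$ fixes $f_0^\circ K_{S'}=\pi_{S'}f_0K_{S'}$. Thus $S'$ is a block. The invariance of $K_{U\cup S\cup S'}$ follows from (b) and the closedness of $D$. $\square$

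*End of the proof of 1.1.* We partition $I$ into a well-ordered sequence of blocks, working in rounds. At the start of a round, the union $U$ of the earlier blocks satisfies H(a), and we are given a set $T\subseteq I$ with $|T|\le\theta$.

A round consists of $\theta$ applications of H. In each, $S$ is the union of the blocks already chosen in this round, so H(b) and H(c) hold. By bookkeeping we choose the sets $E$ to cover, outside $U$:

- the set $T$;
- the support of $f_\alpha K_i$, for every $\alpha<\theta$ and every $i$ placed in a block during the round.

The round adds at most $\theta$ indices to $U$ and restores invariance under all $f_\alpha$, $\alpha<\theta$.

If $\mu=\theta$, one round with $U=\emptyset$ and $T=I$ suffices. If $\mu>\theta$, we perform $\mu$ rounds, each covering the next member of $I$. Before round $\xi$ we then have $|U|\le|\xi|+\theta<\mu$.

Let $S_\zeta$ be the blocks in the order chosen, with witnesses $C_\zeta,\rho_\zeta,j_\zeta$. Put
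$$C=\bigoplus_\zeta C_\zeta,\qquad \rho=\bigoplus_\zeta\rho_\zeta:K\to C,\qquad j=\bigoplus_\zeta j_\zeta:C\to K .$$
By F(1), $C$ is low and $\rho$ has an inverse $w$ modulo null maps. Let $q_0=\rho f_\theta:B\to C$. By F(2), $q_0w\equiv1$, so $1-q_0w$ is remote.

For each $\zeta$, the sum of the $K_{S_\eta}$ with $\eta\le\zeta$ is $f_0$-invariant. By Definition G, the endomorphism $d=(j\rho-1)f_0$ of $K$ therefore maps $K_{S_\zeta}$ into the sum of the earlier blocks. So $d$ is locally nilpotent, and $1+d$ is invertible.

For $x\in X$ we have $(1+d)x=j\rho x=jq_0x$. Hence $(1+d)^{-1}jq_0$ fixes $X$. By Fact C, $X$ lies in a summand of $B$ isomorphic to the d.s.c. module $C$. $\square_{1.1}$

**1.2 Conclusion.** *Suppose the direct sums of members of $\mathcal C$ form a class closed under direct summands. If $\lambda>\kappa^+$, then every summand $B$ of a $(\lambda,\mathcal C)$-separable module $A$ is $(\lambda,\mathcal C)$-separable.*

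*Proof.* By 1.1, a subset of $B$ of cardinality $<\lambda$ lies in a summand $D$ of $B$ with $|D|<\lambda$. Now $D$ is contained in a submodule of $A$ which is a direct sum of members of $\mathcal C$. Being a summand of $A$, it is a summand of that submodule. $\square$

## §2 The case λ = ℵ₁

In this section $R=\mathbb Z$.

**2.1 Theorem.** *There is an indecomposable torsion-free group $B$ of cardinality $\aleph_1$ such that $B^{(\omega_1)}$ is $\aleph_1$-separable.*

*Proof.* Work in the product of $\omega_1$ copies of the $5$-adic integers, with unit vectors $x_\alpha$. Fix the following data:

- infinite sets $P_\alpha$ of primes $>5$, for $\alpha<\omega_1$, with pairwise finite intersections;
- $p_\alpha=2$ for even $\alpha$, and $p_\alpha=3$ for odd $\alpha$;
- an irrational $5$-adic integer $c=\sum_kc_k5^k$, with $c_k\in\mathbb Z$;
- for each limit $\delta<\omega_1$, an increasing sequence $\langle\delta_k:k<\omega\rangle$ with limit $\delta$.

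Define coordinatewise
$$y_{\delta,n}=\sum_{k\ge n}5^{k-n}(x_{\delta_k}+c_kx_\delta),\qquad\text{so that}\qquad y_{\delta,n}=5y_{\delta,n+1}+x_{\delta_n}+c_nx_\delta .$$
Let $B$ be generated by all the elements
$$x_\alpha/p\quad(p\in P_\alpha),\qquad (x_\alpha+x_{\alpha+1})/p_\alpha,\qquad y_{\delta,n}.$$

A nontrivial combination of the $y_{\delta,0}$ has infinite support. So the $x_\alpha$ and the $y_{\delta,0}$ form a basis of $\mathbb QB$. Inspection of the generators shows that the coefficients of a member of $B$ in this basis satisfy:

(i) the coefficient of $y_{\delta,0}$ lies in $\mathbb Z[1/5]$;

(ii) the denominator of the coefficient of $x_\alpha$ involves only primes in $P_\alpha\cup\{2,3,5\}$;

(iii) the difference of the coefficients of $x_\alpha$ and $x_{\alpha+1}$ has denominator prime to $p_\alpha$.

**Fact A.** $B$ is indecomposable.

*Proof.* Let $e$ be an idempotent endomorphism. The element $ex_\alpha$ is divisible in $B$ by every prime in $P_\alpha$. By (i) and (ii) it is a rational multiple $\varepsilon_\alpha x_\alpha$ of $x_\alpha$, and necessarily $\varepsilon_\alpha\in\{0,1\}$.

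Replacing $e$ by $1-e$ if needed, assume $\varepsilon_0=0$. We show by induction that every $\varepsilon_\alpha$ is $0$. Clause (iii), applied to the image of $(x_\alpha+x_{\alpha+1})/p_\alpha$, gives $\varepsilon_{\alpha+1}=\varepsilon_\alpha$. At a limit $\delta$ the induction hypothesis gives, for every $n$,
$$ey_{\delta,0}=\varepsilon_\delta\sum_{k<n}c_k5^kx_\delta+5^ney_{\delta,n}.$$
So $ey_{\delta,0}=\varepsilon_\delta c\,x_\delta$. Since $cx_\delta\notin\mathbb QB$, we get $\varepsilon_\delta=0$ and $ey_{\delta,0}=0$. Thus $e=0$. $\square$

**Fact B.** Every countable subset of $B$ is fixed by an endomorphism with countable image.

*Proof.* For even $\alpha$, let $f$ multiply the coordinates $\le\alpha$ of the product by $1$, the coordinate $\alpha+1$ by $3$, and all later coordinates by $0$. Then
$$f\,\frac{x_\alpha+x_{\alpha+1}}2=\frac{x_\alpha+x_{\alpha+1}}2+x_{\alpha+1},\qquad f\,\frac{x_{\alpha+1}+x_{\alpha+2}}3=x_{\alpha+1}.$$
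The other generators of the first two kinds go to integer multiples of themselves. The element $y_{\delta,n}$ is fixed if $\delta\le\alpha$. Otherwise it goes to a finite integer combination of the $x_\gamma$ with $\gamma\le\alpha+1$.

So $f$ is an endomorphism of $B$ with countable image. It fixes any given countable set once $\alpha$ is large. $\square$

**Fact C.** $B^{(\omega_1)}$ is $\aleph_1$-separable.

*Proof.* Let $X\subseteq B$ be countable. By Fact B there is a sequence $f_n$ as in 0.2(3), with countable $G_n$ and with $f_0$ fixing $X$. In the notation used there, $x\mapsto(d_nx)_n$ maps the countable group $K$ into $B^{(\omega)}$. It has the left inverse $(u_n)_n\mapsto\sum_nf_nu_n$, and it sends $x\in X$ to $(x,0,0,\dots)$. So the copy of $X$ in the first coordinate lies in a countable summand of $B^{(\omega)}$.

A countable subset of $B^{(\omega_1)}$ involves only countably many coordinates. Give each of these its own countably infinite set of unused coordinates, and apply the preceding paragraph to each. $\square_{2.1}$

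The group $B$ is uncountable and indecomposable, so it has no nonzero d.s.c. summand. Together with 1.1 this gives:

**2.2 Conclusion.** *For uncountable $\lambda$, the class of $\lambda$-separable abelian groups is closed under direct summands if and only if $\lambda\ne\aleph_1$.*

Now let $\mathcal R$ be the class of torsion-free groups of rank one. Their direct sums are the completely decomposable groups.

**2.3 Theorem.** *For every infinite $\lambda$, a direct summand $B$ of a $(\lambda,\mathcal R)$-separable group is $(\lambda,\mathcal R)$-separable.*

*Proof.* For $\lambda=\aleph_0$ this is [F1]. For $\lambda\ge\aleph_2$ use 1.2 and 3.1(2). So let $\lambda=\aleph_1$ and let $X\subseteq B$ be countable. As in 1.2, it suffices to find a countable summand containing $X$.

We use the definitions in the proof of 1.1 with $\mu=\aleph_0$ and $\theta=\omega$. By 0.2(1), all units can be taken to pass through countable completely decomposable groups. Then $K$ is completely decomposable by 0.2(3) and 3.1(2), and we take the $K_i$ to have rank one. Facts 1.1B and 1.1F(1),(2) hold with the same proofs. We need replacements for the counting arguments in 1.1C and 1.1F(3).

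**Fact A.** Fact 1.1C holds in the present setting.

*Proof.* Follow its proof, taking the $W_i$ to have rank one. The reserves now have length $\omega$. When choosing the $k$-th pair by 1.1B(1), include the finitely many earlier maps $t_l$ in $\varphi$. Then $t_ls_kF=0$ whenever $k\ne l$.

For finite $T$, the maps $\pi_Tas_k{\restriction}F$ lie in the torsion-free group $(W_T)^F$, which has finite rank. So they satisfy an integer relation whose coefficients $n_k$ have greatest common divisor $1$. Choose integers $m_k$ with $\sum m_kn_k=1$. The pair $(\sum n_ks_k,\sum m_kt_k)$ has the properties previously obtained from 1.1B(4). $\square$

**Fact B.** If $P,P'\in\mathcal R$ and some nonzero map $P\to P'$ is remote, then every map $P\to P'$ is remote.

*Proof.* Let $Z\subseteq B$ be countable, let $f$ be a unit for $Z$, and let $0\ne x\in P$. By 1.1B(1) there are $s:P\to B$ and $t:B\to P'$ with $tsx\ne0$ and $fsx=0$. Let $ba$ be a unit for $\{sx\}$ passing through $W=\bigoplus W_i$, with $W_i\in\mathcal R$. Put $y=asx$. Then $d=a(1-f)b$ fixes $y$, and $tby\ne0$.

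Every $W_i$ in the support of $y$ has type $\ge\operatorname{type}P$, and at least one has type $\le\operatorname{type}P'$. Among the types in the support choose a minimal one, $\mathbf t$, with $\mathbf t\le\operatorname{type}P'$. Let $T$ be the part of the support having type $\mathbf t$. The remaining summands in the support have no nonzero maps to $W_T$, so $\pi_Td$ fixes $\pi_Ty$.

By 3.1(3), the pure subgroup $Q$ generated by $\pi_Ty$ is a summand of $W_T$ of type $\mathbf t$. Let $p:W_T\to Q$ be a projection. Then $p\pi_Ta(1-f):B\to Q$ kills $Z$ and is a left inverse of $b{\restriction}Q$.

It remains to see that each nonzero map $P\to P'$ factors through $Q$. Regard the map as an inclusion $\mathbb Z\subseteq P\subseteq P'\subseteq\mathbb Q$, with characteristics $\chi_P\le\chi_{P'}$. If $\chi$ is a characteristic of type $\mathbf t$, then so is $(\chi\vee\chi_P)\wedge\chi_{P'}$. The latter defines a copy of $Q$ between $P$ and $P'$. $\square$

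**Fact C.** Let $S\subseteq I$ be finite and $r:K\to K_S$. Then $r(1-f_m){\restriction}K_S$ is null for all large $m<\omega$.

*Proof.* Let $\mathfrak n_m$ be the group of those $u\in\operatorname{End}(K_S)$ for which $r'uv'$ is remote for all $v':L_m\to K_S$ and $r':K_S\to L_m$.

An endomorphism of the completely decomposable group $L_m$ is remote if and only if all its matrix entries are remote. So by Fact B each $\mathfrak n_m$ is pure in $\operatorname{End}(K_S)$. This group is torsion-free of finite rank, so the decreasing sequence $\mathfrak n_m$ is eventually constant. Its eventual value is the group of null endomorphisms. Finally, $r(1-f_m){\restriction}K_S\in\mathfrak n_m$ by 1.1F(2). $\square$

Let $C=\bigcup_{m<\omega}b_mG_m$, a countable low group, and let $h=f_0{\restriction}K$. We choose finite sets $S_n$ increasing to $I$, and maps $g_n=f_{m_n}{\restriction}K$ with $m_n\ge1$, so that the hypotheses of 3.4 hold for $V=K$, $V_n=K_{S_n}$ and $p_n=\pi_{S_n}$.

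Clause (a) of 3.4 holds for large $m_n$, since $V_n\cap C$ has finite rank and $B$ is torsion-free. Clause (c) holds for large $m_n$ by Fact C. Clause (b) only asks that $V_{n+1}$ contain a given group of finite rank.

We obtain an equivalence $\rho:K\to C$ fixing $X$. Let $w$ be an inverse modulo null maps. By 1.1F(1),(2), the map $1-\rho f_\omega w$ is remote. Apply Fact A with $q_0=\rho f_\omega$ and with $j$ the inclusion of $C$ in $B$. $\square_{2.3}$

**2.4 Discussion.** One could weaken Definition 0.1 by asking only that the summand have cardinality $<\lambda$. For groups and $\lambda=\aleph_1$ this changes nothing, so 2.1 shows that this property too is not inherited by summands. We do not decide this variant for $\lambda\ge\aleph_2$. Nor do we decide whether the bound $\lambda>\kappa^+$ in 1.1, which is sharp for $R=\mathbb Z$, is sharp when $\kappa$ is uncountable.

## §3 Appendix: splitting homomorphisms from finite data

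**3.1 Quoted theorems.** 1) (Kaplansky [K]) A direct summand of a d.s.c. module is d.s.c.

2) (Baer, Kulikov, Kaplansky; see [F2, §86]) A direct summand of a completely decomposable torsion-free group is completely decomposable.

3) (Baer [Ba]; see [F2, §86]) A pure subgroup of a homogeneous completely decomposable group of finite rank is a direct summand.

In 3.2 and 3.4, $\mathfrak i$ is a closed ideal, possibly zero.

**3.2 Claim.** *Let $C$ be d.s.c. and $q:P\to C$. Suppose each finite subset of $C$ is fixed by a map $qv+u$, with $v:C\to P$ and $u\in\mathfrak i$. Then $1-qw\in\mathfrak i$ for some $w:C\to P$.*

*Proof.* Let $\iota:D\to C$ be the inclusion of one of the countably generated summands, with generators $x_0,x_1,\dots$. We define maps $v_k:D\to P$ and $u_k:D\to C$ such that $u_k\in\mathfrak i$ and $d_k=\iota-qv_k-u_k$ kills $x_l$ for $l<k$.

Start with $v_0=0$ and $u_0=0$. At step $k$ choose $qv+u$ fixing $d_kx_k$, and put
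$$v_{k+1}=v_k+vd_k,\qquad u_{k+1}=u_k+ud_k .$$
Then $d_{k+1}=(1-qv-u)d_k$, which kills $x_0,\dots,x_k$.

Both sequences are eventually constant at each point. Their limits satisfy $\iota-qv_\infty=u_\infty\in\mathfrak i$. Combine the maps $v_\infty$ over all the summands $D$, and use closedness again. $\square$

**3.3 Claim.** *Let $\nu$ be an infinite cardinal, $C$ a d.s.c. module of cardinality $\le\nu$, and $W=\bigoplus_{i\in J}W_i$. Let $q_0:H\to C$, $g:H\to W$ and $w:C\to H$ satisfy $gw=0$. Suppose that for every finite $F\subseteq C$ and every $T\subseteq J$ with $|T|<\nu$ there are $s:C\to H$ and $t:W\to C$ such that, on $F$,*
$$q_0s=0,\qquad \pi_Tgs=0,\qquad tgs=1-q_0w .$$
*Then $q_0+\tau g$ is a split epimorphism for some $\tau:W\to C$.*

*Proof.* List the finite subsets of $C$ as $F_\xi$, $\xi<\nu$. Choose pairs $(s_\xi,t_\xi)$ for them recursively, so that the finite supports $E_\xi$ of the sets $gs_\xi F_\xi$ are pairwise disjoint. Put $\tau=\sum_\xi t_\xi\pi_{E_\xi}$. Then $(q_0+\tau g)(w+s_\xi)$ fixes $F_\xi$. Apply 3.2 with $\mathfrak i=0$. $\square$

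**3.4 Claim.** *Let $V$ be the union of an increasing sequence of summands $V_n$, with projections $p_n:V\to V_n$. Let $C\subseteq V$ be a countably generated submodule, $h\in\operatorname{End}(V)$, and $g_n:V\to C$. Put $M_n=V_n+g_nV_n$, and assume:*

*(a) $g_nh=h$, and $g_n$ fixes $V_n\cap C$;*

*(b) $M_n+hM_n\subseteq V_{n+1}$;*

*(c) $p_n(1-h)(1-g_n)p_n\in\mathfrak i$.*

*Then some $\rho:V\to C$ is invertible modulo $\mathfrak i$ and fixes every fixed point of $h$.*

*Proof.* Define endomorphisms of $V$ by
$$N_n=(1-g_n)p_n(1-h),\qquad A_n=(1-N_{n-1})\cdots(1-N_0),\qquad A_n'=(1+N_0)\cdots(1+N_{n-1}).$$
By (c), $N_n^2\in\mathfrak i$, so $A_n$ and $A_n'$ are mutually inverse modulo $\mathfrak i$. Since $N_mV\subseteq M_m$, both preserve $M_{n-1}$ for $n\ge1$. By (a) and (b), $1-N_n$ agrees with $g_n$ on $M_{n-1}$.

For $x\in M_{n-1}$ we therefore have $A_{n+1}x=g_nA_nx\in M_n\cap C$. By (a), this element is fixed by $1-N_m$ for all $m>n$. So the pointwise limit $\rho=\lim_nA_n$ exists and maps $V$ into $C$. On $M_{n-1}$ it satisfies
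$$\rho=A_{n+1}=g_nA_n .$$
The fixed points of $h$ are killed by every $N_n$, so $\rho$ fixes them.

For $v=A_n'p_{n-1}{\restriction}C$, the map $\rho v=g_nA_nA_n'p_{n-1}{\restriction}C$ is congruent to $g_np_{n-1}{\restriction}C$ modulo $\mathfrak i$. The latter fixes $V_{n-1}\cap C$. By 3.2 there is $w:C\to V$ with $1-\rho w\in\mathfrak i$.

Finally let $d=1-w\rho$, so that $\rho d\in\mathfrak i$. Given a finite $F\subseteq V$, choose $n$ with $dF\subseteq M_{n-1}$. On $F$ the map $d$ agrees with
$$(1-A'_{n+1}A_{n+1})d+A'_{n+1}\rho d,$$
which lies in $\mathfrak i$. By closedness, $d\in\mathfrak i$. $\square$
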